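\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{The asymptotic minimum degree threshold for K\"uhn--Osthus partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(k)$ be the least integer such that every graph of minimum degree at least $f(k)$ has a vertex partition $(S,T)$ in which both $G[S]$ and $G[T]$ have minimum degree at least $k$ and every vertex of $S$ has at least $k$ neighbors in $T$. K\"uhn and Osthus proved that $f(k)$ exists, and Ma and Wu proved that it is linear in $k$. We determine $f(k)$ asymptotically by showing that $f(k)=(3+o(1))k$. In particular, the threshold is larger by a factor of $3/2$ than the one in Stiebitz's theorem, where no neighbors across the partition are required.
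\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. For a graph $G$, a set $X\subseteq V(G)$ and a vertex $v$, we write $N(v)$ for the neighborhood of $v$ and put $d_X(v)=|N(v)\cap X|$. The subgraph induced by $X$ is $G[X]$, its number of edges is $e(X)$, and $\delta(G)$ is the minimum degree of $G$. Both parts of a \emph{partition} $(S,T)$ of $V(G)$ are required to be nonempty.

Thomassen \cite{Tho1983} showed that a graph of large minimum degree can be split into two parts of large minimum degree. The exact threshold was found by Stiebitz.

\begin{theorem}[Stiebitz \cite{Sti1996}]\label{Stiebitz}
If $a,b$ are nonnegative integers and $\delta(G)\ge a+b+1$, then $V(G)$ has a partition $(S,T)$ with $\delta(G[S])\ge a$ and $\delta(G[T])\ge b$.
\end{theorem}

The bound drops by one or two when suitable short cycles are excluded; see Kaneko \cite{Kan1998}, Diwan \cite{Diw2000}, Ma and Yang \cite{MY2019} and, for multigraphs, Zeng and Zu \cite{ZZ2020}. These results say nothing about the edges between the parts. K\"uhn and Osthus \cite{KO2003} observed that no minimum degree guarantees a partition in which every vertex has neighbors in both parts. Their example is the incidence graph between a large set and its subsets of a fixed size. They proved, however, that the requirement can be met for the vertices of one part. Call a partition $(S,T)$ \emph{$k$-good} if
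\[
\delta(G[S])\ge k,\qquad \delta(G[T])\ge k,\qquad d_T(v)\ge k\ \text{ for every } v\in S,
\]
and let $f(k)$ be the least integer such that every graph with $\delta(G)\ge f(k)$ has a $k$-good partition.

\begin{theorem}[K\"uhn and Osthus \cite{KO2003}]\label{KO}
The number $f(k)$ exists for every $k\ge1$, and $f(k)=O(k^2)$.
\end{theorem}

K\"uhn and Osthus asked whether the quadratic bound can be replaced by a linear one. This was answered by Ma and Wu.

\begin{theorem}[Ma and Wu \cite{MW2024}]\label{MW}
$f(k)=O(k)$.
\end{theorem}

Their proof gives $f(k)\le(96+o(1))k$, while $K_{2k+1}$ shows that $f(k)\ge 2k+1$. These are the best bounds known to us, and they leave the leading constant open. For related results on bisections see \cite{MW2025}, and for a recent linear bound in the connectivity version of the problem see Zhou, Yan and Gao \cite{ZYG2026}. We show that the constant is $3$.

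\begin{theorem}\label{main}
We have $3k-O(k^{8/9})\le f(k)\le 3k+O(\sqrt{k\ln k})$. In particular, $f(k)=(3+o(1))k$.
\end{theorem}

The two bounds come from the following explicit statements.

\begin{theorem}\label{upper}
Let $k$ and $D$ be positive integers with $D\ge 3k+4\sqrt{D\ln D}$. Then every graph of minimum degree at least $D$ has a $k$-good partition.
\end{theorem}

\begin{theorem}\label{lower}
Let $s\ge2$ and $r\ge 4\cdot20^4(3s-2)^8$ be integers. Then there is a graph of minimum degree at least $(6s-4)r$ with no $2sr$-good partition.
\end{theorem}

Theorem \ref{upper} gives the upper bound in Theorem \ref{main}. For the lower bound, let $k$ be large and put $s=\lfloor(k/10^{10})^{1/9}\rfloor$ and $r=\lfloor k/(2s)\rfloor$. Then Theorem \ref{lower} applies. As $f$ is nondecreasing,
\[
f(k)\ge f(2sr)>(6s-4)r\ge 3k-2k/s-6s=3k-O(k^{8/9}).
\]

The constant $3$ is caused by vertices of very large degree. If the maximum degree is $e^{o(k)}$, then the Local Lemma \cite{AS2016}, applied to a uniformly random partition, shows that minimum degree $(2+o(1))k$ suffices.

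The proof of Proposition \ref{weight} resembles the method of Stiebitz \cite{Sti1996}, in the form used by Zeng and Zu \cite{ZZ2020}. One maximizes a weight, made of an edge count and a linear term, over a restricted family of partitions, and reads off degree conditions by moving single vertices. Their family is defined by degeneracy conditions. Ours consists of the partitions in which every vertex has $k$ neighbors in $T$, and the main task is to find a member of positive weight. We do this by random sampling, which was also used in \cite{KO2003,MW2024}, followed by deletions that are guided by a degeneracy ordering. For Theorem \ref{lower} we build a graph in which $G[S]$ is $(k-1)$-degenerate for every member of the family. One ingredient of this construction, the use of all subsets of a fixed size, comes from the example of K\"uhn and Osthus mentioned above.

\section{Notations and Propositions}
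Fix a graph $G$ and an integer $k\ge1$. A set $S\subseteq V(G)$ is \emph{admissible} if every vertex of $G$ has at least $k$ neighbors outside $S$. Subsets of admissible sets are admissible. The following restates the definition of a $k$-good partition.

\begin{proposition}\label{restate}
The pair $(S,V(G)\setminus S)$ is a $k$-good partition if and only if $S$ is nonempty and admissible and $\delta(G[S])\ge k$.
\end{proposition}

The \emph{weight} of a set $S\subseteq V(G)$ is
\[
\omega(S)=e(S)-(k-1)|S|.
\]
For $v\in S$ we have
\begin{equation}\label{move}
\omega(S\setminus\{v\})-\omega(S)=k-1-d_S(v).
\end{equation}

\begin{proposition}\label{weight}
If some admissible set has positive weight, then $G$ has a $k$-good partition.
\end{proposition}
\begin{proof}
Among the admissible sets of maximum weight choose a smallest one, say $S$. It is nonempty since $\omega(\emptyset)=0$. For each $v\in S$, the set $S\setminus\{v\}$ is admissible and so has smaller weight. Hence $d_S(v)\ge k$ by \eqref{move}, and Proposition \ref{restate} applies.
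\end{proof}

We use the following tail bound in the proof of Theorem \ref{upper}.

\begin{proposition}[Hoeffding \cite{Hoe1963}]\label{tail}
If $Y$ is a sum of $n$ independent $\{0,1\}$-valued random variables and $\lambda\ge0$, then $\mathbb{P}(Y\le\mathbb{E}Y-\lambda)\le\exp(-2\lambda^2/n)$.
\end{proposition}

For Theorem \ref{lower} we need a regular graph with evenly distributed edges. The next proposition is the standard mixing estimate \cite{AC1988} for a part of the polarity graph of Erd\H{o}s, R\'enyi and S\'os \cite{ERS1966}. We include the short proof.

\begin{proposition}\label{mixing}
For every integer $r\ge2$ there are a set $\Omega$ of size $N$, where $r^2\le N\le 2r^2$, and a symmetric $0$--$1$ matrix $M$ indexed by $\Omega$ with all row sums equal to $r$, such that for all $X,Y\subseteq\Omega$,
\[
\sum_{x\in X,\,y\in Y}M_{xy}\le\frac{r|X||Y|}{N}+\sqrt{2r|X||Y|}.
\]
\end{proposition}
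\begin{proof}
Choose a prime $q$ with $r\le q\le 2r$. Let $A$ be the $0$--$1$ matrix indexed by $\mathbb{F}_q^2$ whose entry at $((x_1,x_2),(y_1,y_2))$ is $1$ exactly when $x_2+y_2=x_1y_1$. It is symmetric with row sums $q$. Two distinct rows share one $1$ if their first coordinates differ, and none otherwise. Thus $A^2=qI+E-B$, where $E$ is the all-ones matrix and $B$ is block diagonal with all-ones blocks. Since $B$ is positive semidefinite, $\|Az\|^2\le q\|z\|^2$ for every $z$ orthogonal to the all-ones vector. The matrix $A-E/q$ annihilates the all-ones vector, so its operator norm is at most $\sqrt q$.

Take $U\subseteq\mathbb{F}_q$ of size $r$, put $\Omega=U\times\mathbb{F}_q$, and let $M$ be the corresponding principal submatrix of $A$. Then $N=rq$, the row sums of $M$ equal $r$, and the sum in the statement is at most $|X||Y|/q+\sqrt{q|X||Y|}$.
\end{proof}

\section{Proof of Theorem \ref{upper}}
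Let $\delta(G)\ge D$. A $k$-good partition of a spanning subgraph of $G$ is also $k$-good in $G$. So we may delete edges until
\[
H=\{v:|N(v)|>D\}
\]
is an independent set, and every vertex of $L=V(G)\setminus H$ has degree exactly $D$. Put $m=\lfloor D/2\rfloor+1$. Then $m\ge(D+1)/2$ and $D-m\ge k$.

For $Z\subseteq H$, let $B(Z)=\{v:d_Z(v)\ge m\}$. As $H$ is independent, $B(Z)\subseteq L$. We call $Z$ \emph{crowded} if $Z\ne\emptyset$ and $|B(Z)|\ge D|Z|$.

\begin{claim}\label{ground}
There are a set $X\subseteq H$ and a nonempty set $W\subseteq X\cup L$ such that no proper subset of $X$ is crowded and $e(W)\ge D|W|/2$.
\end{claim}
\begin{proof}
If there is no crowded set, take $X=H$ and $W=V(G)$. Otherwise let $X$ be a minimal crowded set and let $W=X\cup B(X)$. Then $|W|\le(1+1/D)|B(X)|$, and so
\[
e(W)\ge m|B(X)|\ge\frac{mD}{D+1}|W|\ge\frac D2|W|.\qedhere
\]
\end{proof}

Fix such sets $X$ and $W$. The next claim lets each vertex protect up to $m$ of its neighbors from deletion, in such a way that no vertex of $W$ is left unprotected too often.

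\begin{claim}\label{protect}
There are sets $P(v)\subseteq N(v)$ with $|P(v)|\le m$, one for each $v\in V(G)$, such that each $w\in W$ lies in $N(v)\setminus P(v)$ for at most $D^2$ vertices $v$.
\end{claim}
\begin{proof}
A vertex $w\in L$ has only $D$ neighbors, so it suffices to consider $w\in X$. We may assume that $X\neq\emptyset$, and we order it as $x_1,x_2,\dots$ as follows. Choose $x_1$ arbitrarily. For $2\le i\le|X|$, the set $Z_i=X\setminus\{x_1,\dots,x_{i-1}\}$ is not crowded. As every vertex of $B(Z_i)$ has degree $D$, there are fewer than $D^2|Z_i|$ edges between $Z_i$ and $B(Z_i)$. Choose $x_i\in Z_i$ with fewer than $D^2$ neighbors in $B(Z_i)$.

Let $P(v)$ consist of the last $m-1$ neighbors of $v$ in this order (all neighbors of $v$ in $X$ if there are fewer), together with $x_1$ if $x_1\in N(v)$. Suppose that $x_i\in N(v)\setminus P(v)$. Then $i\ge2$, and $v$ has at least $m-1$ neighbors after $x_i$. Hence $v$ is a neighbor of $x_i$ in $B(Z_i)$, and there are fewer than $D^2$ such vertices.
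\end{proof}

Choose $R\subseteq W$ at random by including each vertex independently with probability $2/3$. Call $v\in V(G)$ \emph{deficient} if it has fewer than $k$ neighbors outside $R$, and put
\[
S=R\setminus\bigcup_{v\text{ deficient}}\bigl(N(v)\setminus P(v)\bigr).
\]
A deficient vertex has at least $D-m\ge k$ neighbors outside $S$, and any other vertex has at least $k$ neighbors outside $R$. Thus $S$ is always admissible.

\begin{claim}\label{survive}
For any two distinct vertices $w,w'\in W$, we have $\mathbb{P}(w,w'\in S)\ge\frac49\left(1-\frac2D\right)$.
\end{claim}
\begin{proof}
Condition on the event $w,w'\in R$, which has probability $4/9$. Any vertex $v$ has $D-2$ neighbors other than $w$ and $w'$, and these lie outside $R$ independently, each with probability at least $1/3$. Since
\[
\frac{D-2}{3}-(k-1)\ge\frac43\sqrt{D\ln D},
\]
Proposition \ref{tail} shows that $v$ is deficient with conditional probability at most $D^{-32/9}\le D^{-3}$. By Claim \ref{protect}, there are at most $2D^2$ vertices whose deficiency would remove $w$ or $w'$. So both remain in $S$ with conditional probability at least $1-2/D$.
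\end{proof}

By Claims \ref{ground} and \ref{survive},
\[
\mathbb{E}\,\omega(S)\ge\frac49\left(1-\frac2D\right)\frac{D|W|}{2}-(k-1)\frac{2|W|}{3}
=\frac{2|W|}{3}\left(\frac{D-2}{3}-(k-1)\right)>0.
\]
Hence some admissible set has positive weight, and Theorem \ref{upper} follows from Proposition \ref{weight}. \qed

\section{Proof of Theorem \ref{lower}}
In this section we put
\[
k=2sr,\qquad D=(6s-4)r,\qquad h=(2s-2)r,
\]
\[
b=3s-2,\qquad t=4s-3,\qquad \eta=\frac1{20b^2}.
\]
Thus $D=2br=(t+1)r+h$, and the hypothesis reads $r\ge4\eta^{-4}$. In particular,
\begin{equation}\label{large}
r\ge 18s^2,\qquad \eta r\ge 2s,\qquad 4/r\le 1/10.
\end{equation}
Let $\Omega$, $N$ and $M$ be given by Proposition \ref{mixing}.

We first define an auxiliary graph $Q$, whose vertices we call \emph{nodes}. Each node $c$ will be replaced by a copy $V_c=\{c\}\times\Omega$ of $\Omega$, called its \emph{cell}. There are four types of nodes.

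\begin{enumerate}[(1)]
\item There are $b$ \emph{hub nodes}. Let $H$ be the union of their cells. List all ordered pairs of $h$-element subsets of $H$ as $(I_1,J_1),\dots,(I_\ell,J_\ell)$, and put $J_{\ell+1}=J_1$.

\item There are $b^2$ \emph{gates}, each adjacent to all hub nodes.

\item The \emph{tree nodes} form a rooted forest with levels $1,\dots,\ell+1$. There are $b^3$ roots, on level $1$, and each node on a level $j\le\ell$ has $t$ children on level $j+1$. Each gate is adjacent to $b$ roots, and each root is adjacent to exactly one gate, which we call its parent.

\item The \emph{path nodes} are $p_1,\dots,p_n$, and $p_i$ is adjacent to $p_j$ whenever $0<|i-j|\le b$. Each of $p_1,\dots,p_b$ is adjacent to $b$ gates, and each gate is adjacent to exactly one of them. We take $n$ so large that $\{p_i:4b<i\le n-2b\}$ contains pairwise disjoint sets as follows: a set of size $b$ for each of $p_{n-b+1},\dots,p_n$, and a set of size $t$ for each tree node on level $\ell+1$. Each of these nodes is joined to all members of its set. For a tree node on level $\ell+1$, we call these members its children.
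\end{enumerate}

Every tree node has exactly $t+1$ neighbors, namely its parent and its children. Every other node has at least $2b$ neighbors. Since $b\ge4$, the maximum degree of $Q$ is at most $b^2$.

The graph $G$ consists of the cells and some further vertices, called \emph{guards}. Its edges are as follows.

\begin{enumerate}[(a)]
\item For each edge $cc'$ of $Q$, join $(c,x)$ to $(c',y)$ whenever $M_{xy}=1$. So each vertex of $V_c$ has $r$ neighbors in $V_{c'}$.

\item For each tree node $c$ on level $j$, put $J(c)=J_j$ and join every vertex of $V_c$ to every vertex of $J(c)$. For all other nodes put $J(c)=\emptyset$.

\item Cover each cell by $\lceil N/D\rceil$ subsets of size $D$, using no vertex more than twice. For each of these subsets add a \emph{guard of the first kind}, adjacent to exactly that subset.

\item For $1\le j\le\ell$, cover each cell on level $j+1$ by $\lceil N/(D-h)\rceil$ subsets of size $D-h$, using no vertex more than twice. For each of these subsets add a \emph{guard of the second kind}, adjacent to exactly that subset and $I_j$.
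\end{enumerate}

Every guard has degree $D$. Every vertex in the cell of a tree node has degree at least $(t+1)r+h=D$, and every vertex in another cell has degree at least $2br=D$. Hence $\delta(G)\ge D$. Note also that a vertex outside $H$ is adjacent to at most four guards.

Suppose that $G$ has a $k$-good partition. By Proposition \ref{restate}, there is a nonempty admissible set $S$ with $\delta(G[S])\ge k$. For each node $c$, put
\[
\sigma(c)=|S\cap V_c|/N.
\]
Call $c$ \emph{live} if $\sigma(c)>\eta$, and \emph{dead} otherwise. We will show that the gates are dead, whether $S$ contains few or many vertices of $H$. This property then spreads along the path and up the forest, and finally forces $S$ to be empty.

\begin{claim}\label{density}
Every node $c$ satisfies $\sigma(c)\le2/3$. If $1\le j\le\ell$ and $I_j\subseteq S$, then every tree node $c$ on level $j+1$ satisfies $\sigma(c)\le1/2$.
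\end{claim}
\begin{proof}
As $S$ is admissible, each guard has at most $D-k=(4s-4)r$ neighbors in $S$. By (c), \eqref{large} and $N\ge r^2$,
\[
\sigma(c)\le\frac{D-k}{D}+\frac{D-k}{N}\le\frac23-\frac{2}{9s-6}+\frac{4s}{r}\le\frac23.
\]
If $I_j\subseteq S$, then each subset used in (d) on level $j+1$ contains at most $D-k-h=(2s-2)r$ vertices of $S$. Therefore a node $c$ on that level satisfies
\[
\sigma(c)\le\frac{D-k-h}{D-h}+\frac{D-k-h}{N}\le\frac12-\frac1{4s-2}+\frac{2s}{r}\le\frac12.\qedhere
\]
\end{proof}

Let $c$ be a node with $\sigma(c)>0$, and let $c'$ be a neighbor of $c$ in $Q$. Define
\[
\theta(c,c')=\frac{1}{r|S\cap V_c|}\sum_{v\in S\cap V_c}d_{S\cap V_{c'}}(v).
\]
Then $\theta(c,c')\le1$, and Proposition \ref{mixing} gives
\[
\theta(c,c')\le\sigma(c')+\sqrt{\frac{2\sigma(c')}{r\sigma(c)}}.
\]
Since $r\ge4\eta^{-4}$, it follows that
\begin{align}
\theta(c,c')&\le\sigma(c')+\eta &&\text{if $c$ is live,}\label{theta1}\\
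\theta(c,c')&\le2\eta &&\text{if $c'$ is dead and $\sigma(c')\le\sqrt r\,\sigma(c)$.}\label{theta2}
\end{align}
If $c$ is not a hub node, then averaging the inequality $d_S(v)\ge2sr$ over $v\in S\cap V_c$ and using $4/r\le1/10$ gives
\begin{equation}\label{average}
2s\le\sum_{c'\sim c}\theta(c,c')+\frac{|J(c)\cap S|}{r}+\frac1{10},
\end{equation}
where $\sim$ denotes adjacency in $Q$. We will repeatedly use that $c$ has at most $b^2$ neighbors and that $2\eta b^2=1/10$.

\begin{claim}\label{rules}
The following statements hold.
\begin{enumerate}[\rm(i)]
\item A gate is dead if all hub nodes are dead, or if all roots are dead.
\item A path node $p_i$ is dead if all gates and all of $p_1,\dots,p_{i-1}$ are dead.
\item A tree node is dead if all its children are dead.
\item If $1\le j\le\ell$, $I_j\subseteq S$ and $J_j\cap S=\emptyset$, then every tree node on level $j$ is dead.
\end{enumerate}
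\end{claim}
\begin{proof}
Let $c$ be a live node that is not a hub node. By \eqref{theta1} and \eqref{average},
\begin{equation}\label{live}
\sum_{c'\sim c,\ c'\text{ live}}\sigma(c')+\frac{|J(c)\cap S|}{r}\ge2s-\frac15.
\end{equation}
We bound the left side in each of the four situations by Claim \ref{density}.

In (i) and (ii), we have $J(c)=\emptyset$, and $c$ has at most $b+1$ live neighbors. So the left side of \eqref{live} is at most $\frac23(b+1)=2s-\frac23$. In (iii), only the parent of $c$ can be a live neighbor, so the left side is at most $\frac23+\frac hr=2s-\frac43$. In (iv), each child $c'$ of $c$ has $\sigma(c')\le\frac12$, and $J(c)\cap S=\emptyset$. So the left side is at most $\frac t2+\frac23=2s-\frac56$. Each of these bounds contradicts \eqref{live}.
\end{proof}

\begin{claim}\label{dead}
All gates, path nodes and tree nodes are dead.
\end{claim}
\begin{proof}
We begin with the gates. If all hub nodes are dead, then so are the gates, by Claim \ref{rules}(i). Suppose that some hub node $c$ is live. By \eqref{large}, $V_c$ contains more than $\eta N\ge\eta r^2>h$ vertices of $S$. By Claim \ref{density}, it also contains at least $N/3>h$ vertices outside $S$. Hence there is an index $j\le\ell$ with $I_j\subseteq S$ and $J_j\cap S=\emptyset$. By Claim \ref{rules}(iv), all nodes on level $j$ are dead. Applying (iii) to levels $j-1,\dots,1$ in turn shows that all roots are dead. So the gates are dead by (i).

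Now (ii) shows successively that $p_1,\dots,p_n$ are dead. Finally, (iii) applied to levels $\ell+1,\ell,\dots,1$ shows that all tree nodes are dead.
\end{proof}

A dead cell may still contain a few vertices of $S$. We exclude this first for the tree nodes.

\begin{claim}\label{empty}
Every tree node $c$ satisfies $\sigma(c)=0$.
\end{claim}
\begin{proof}
Let $c$ be a tree node or a path node with $\sigma(c)>0$. We first show that $c$ has a neighbor $c'$, which is not its parent if $c$ is a tree node, such that
\begin{equation}\label{grow}
\sigma(c')>\sqrt r\,\sigma(c).
\end{equation}
No neighbor of $c$ in $Q$ is a hub node, so all its neighbors are dead by Claim \ref{dead}. If no such $c'$ exists, then \eqref{theta2} applies to every neighbor except possibly the parent, whose term in \eqref{average} is at most $1$. Hence
\[
2s\le1+\frac1{10}+(2s-2)+\frac1{10},
\]
which is false.

Now suppose that a tree node $c_0$ has $\sigma(c_0)>0$. Form a walk $c_0,c_1,\dots$ in $Q$ by applying \eqref{grow} repeatedly, for as long as the current node is a tree node or a path node. The walk never steps from a root to its gate, so it can stop only after visiting one of $p_1,\dots,p_b$. The first path node it visits has index greater than $4b$. Moreover, a node $p_i$ with $i\le4b$ is adjacent only to gates and to nodes $p_j$ with $|i-j|\le b$. Reaching one of $p_1,\dots,p_b$ therefore takes at least five steps. Thus $c_5$ is defined, and
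\[
\sigma(c_5)>r^{5/2}\sigma(c_0)\ge\frac{r^{5/2}}{N}\ge\frac{\sqrt r}{2}>1,
\]
a contradiction.
\end{proof}

By Claim \ref{empty}, a guard of the second kind has at most $h<k$ neighbors in $S$, and so does not belong to $S$. Consequently, no edge introduced in (b) or (d) has both ends in $S$.

Choose a node $c$ with $\sigma(c)$ maximum, and suppose that $\sigma(c)>0$. Every neighbor $c'$ of $c$ satisfies $\sigma(c')\le\sigma(c)$, and is dead. Indeed, if $c$ is a hub node then $c'$ is a gate, and otherwise $\sigma(c')\le\sigma(c)\le\eta$ by Claim \ref{dead}. Each vertex of $V_c$ is adjacent to at most two guards of the first kind. Averaging $d_S(v)\ge2sr$ over $v\in S\cap V_c$ and using \eqref{theta2}, we obtain
\[
2s\le\sum_{c'\sim c}\theta(c,c')+\frac2r\le\frac1{10}+\frac2r,
\]
which is impossible. Hence $S$ meets no cell and consists of guards only. But the guards are pairwise nonadjacent, whereas $S$ is nonempty and $\delta(G[S])\ge k$. This contradiction proves Theorem \ref{lower}, and with it Theorem \ref{main}. \qed

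\end{document}
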